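\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The discrete Greenberg conjectures over finite extensions]{The discrete Greenberg conjectures over finite extensions of $\mathbb F_q(\theta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angl\`es and Tavares Ribeiro proved that the generic class modules of the Carlitz module over $\mathbb F_q(\theta)$ are pseudo-null or pseudo-cyclic, according to their level. We show that their theorem holds over any totally real function field of genus $g$ and $p$-rank $\sigma$ outside at most $g-\sigma$ levels, and that in each level it fails for some totally real field. In large levels we extend it to every Galois extension and to every irreducible Artin representation.
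\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Greenberg's conjecture (\cite{GRE}) predicts that the unramified Iwasawa module of the cyclotomic $\mathbb Z_p$-extension of a totally real number field is finite. B. Angl\`es and F. Tavares Ribeiro (\cite{ATR1}, \cite{ATR2}) proved a discrete analogue of it, together with a companion cyclicity statement, for Taelman's class modules (\cite{TAE1}). Their base field is $K=\Fq(\theta)$, where $q$ is a power of the prime $p$. Since the classical conjecture concerns all totally real fields, one should ask what becomes of their theorem over a finite extension of $K$. This is the subject of the present article.

Put $A=\Fq[\theta]$ and $K_\infty=\Fq((1/\theta))$, with $v_\infty(\theta)=-1$. Let $L/K$ be a finite separable extension and $O_L$ the integral closure of $A$ in $L$. We say that $L$ is \emph{totally real} if $\infty$ splits completely in $L$. For $s\geq 0$, put
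$$\underline t=(t_1,\ldots,t_s),\qquad \alpha_s=(t_1-\theta)\cdots(t_s-\theta),\qquad \mathbb T_s(L)=L\otimes_K\Fq[\underline t]((1/\theta)).$$
The $q$th power map of $L$ extends to a continuous $\Fq[\underline t]$-linear endomorphism $\tau$ of $\mathbb T_s(L)$. Let $\exp_\phi$ be the exponential of $\phi_\theta=\theta+\alpha_s\tau$. The generic class module of level $s$, introduced in \cite{APTR} for $L=K$, is
$$H_s(L)=\frac{\mathbb T_s(L)}{O_L[\underline t]+\exp_\phi(\mathbb T_s(L))}.$$
It is finitely generated over $\Fq[\underline t]$, and we let a variable $x$ act on it by $\phi_\theta$. For such a module $H$, let $d(H)$ be the least number of generators of $H\otimes\Fq(\underline t)$ over $\Fq(\underline t)[x]$. Then $H$ is \emph{pseudo-null} if $d(H)=0$ and \emph{pseudo-cyclic} if $d(H)\leq1$.

Let $s\geq2$. By \cite{ATR1}, section 8, $H_s(K)$ is pseudo-null if $s\not\equiv1\pmod{q-1}$. Otherwise it is pseudo-cyclic, being generated by $\theta^{-(s-q)/(q-1)}$ up to a pseudo-null module. Let $H'_s(L)$ be the quotient of $H_s(L)$ by the submodule generated by the elements of valuation at least $\frac{s-q}{q-1}$ at all infinite places. The two statements together say that $H'_s(K)$ is pseudo-null for all $s\geq2$. We obtain the following results.

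\smallskip
\noindent{\sl Totally real fields:} if $L$ is totally real, of genus $g_L$ and $p$-rank $\sigma_L$, then
$$\sum_{s\geq2}d(H'_s(L))\leq g_L-\sigma_L,$$
and $H'_s(L)$ is pseudo-null for $s\geq(q-1)(g_L-\sigma_L)+2$ (Theorem \ref{thm1} and Corollary \ref{cor1}). In particular both discrete Greenberg conjectures hold in every level when $L$ is ordinary. The theorem of \cite{ATR1} is the case $L=K$.

\smallskip
\noindent{\sl Arbitrary signature:} let $\rho$ be an irreducible Artin representation of $K$ over $\overline{\mathbb F}_q$, with no condition on its ramification. For all large $s$, the class module $H_s(\rho)$ is pseudo-null unless $\rho$ is totally odd in level $s$. In that case it is not pseudo-null, and its characteristic polynomial is squarefree (Theorem \ref{thm2}). Moreover, for every Galois extension $L/K$ and all large $s$, $H_s(L)$ is pseudo-cyclic over the group ring (Corollary \ref{cor2}).

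\smallskip
\noindent{\sl Counterexamples:} for every $s\geq2$, the numbers $d(H'_s(L))$ and $d(H_s(\rho))$ are unbounded as $L$ runs through the totally real Galois extensions of $K$ and $\rho$ through the irreducible representations of their Galois groups (Theorem \ref{thm3}). Thus the literal extension of \cite{ATR1} to all totally real fields is false in every level, and the thresholds above must depend on $L$ and $\rho$.

\smallskip
Our threshold for a general $\rho$ is not effective. We also do not decide whether $H_s(L)$ can fail to be pseudo-cyclic over the group ring in a small level when no generator is prescribed.

To our knowledge, the earlier results on these conjectures concern $L=K$. There, B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro (\cite{ANT}) proved that the characteristic polynomial is squarefree, and J. Luo and S. Hu (\cite{LH}) computed the Newton polygons of its specializations at $t_i=t^{q^{h_i}}$. Ordinarity also appears in the work of J. Kramer-Miller and J. Upton (\cite{KMU}) on the zeros of Goss zeta functions.

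The proofs in \cite{ATR1} use Anderson--Stark units and a specialization at $\underline t=0$. We work instead with the Cartier operator. Its relation to class modules is due to L. Taelman (\cite{TAE2}, see also \cite{AT}), and its relation to $L$-series to G. Anderson (\cite{AND}). Our starting point is a reflection inequality between the levels $s$ and $s-1$ (Proposition \ref{spiegel}), which is a counterpart of the evaluation of units at $t_s=\theta$ in \cite{ATR1}. Section 4 rests on a tangent space argument in the manner of Brill--Noether theory. In section 5 we construct the counterexamples, and in section 6 we specialize to Dirichlet characters.

\section{Preliminaries}

\subsection{Background on generic class modules}
Put $k=\overline{\mathbb F}_q$, $R_s=k[\underline t]$ and $F_s=k(\underline t)$. Extending the constants from $\Fq$ to $k$ does not change $d(H)$. A \emph{prime} is a monic irreducible element of $A$. We fix $\lambda$ with $\lambda^{q-1}=-\theta$.

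An \emph{Artin representation} is a representation $\rho$, of finite dimension $n$ over $k$, of the group $G$ of a finite Galois extension $N/K$. Put
$$M=(O_N\otimes_{\Fq}\rho)^G,\qquad \cM=(N\otimes_{\Fq}\rho)^G.$$
These do not change when $N$ is enlarged, so we may suppose that $\lambda\in N$. By Galois descent $N\otimes_K\cM=N\otimes_{\Fq}\rho$, and $M$ is free of rank $n$ over $k[\theta]$. We let $\tau$ act by the $q$th power on $N$ and trivially on $\rho$.

For a domain $R\supset k$, put $M_R=M\otimes_kR$ and $M_{R,\infty}=M\otimes_{k[\theta]}R((1/\theta))$, and extend $\tau$ by $R$-linearity and continuity. If $N_v=\mathbb F_v((\pi))$ is a completion of $N$ above $\infty$, with Galois group $G_v$, then
\begin{equation}\label{local}
M_{R,\infty}=\big((\mathbb F_v\otimes_{\Fq}R)((\pi))\otimes_k\rho\big)^{G_v}.
\end{equation}
The order in $\pi$, normalized by $v_\infty(\theta)=-1$, is a valuation on this module, and $v_\infty(\tau w)=qv_\infty(w)$. For $m\in\mathbb Z$ let
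$$B_m=\Big\{w\in M_{R,\infty}:\ v_\infty(w)\geq\frac m{q-1}\Big\}.$$

We have $\exp_\phi=\sum_{j\geq0}D_j^{-1}(\alpha_s\tau)^j$, where $D_j\in A$ has degree $jq^j$ and $D_0=1$. For $w\neq 0$,
$$v_\infty\big(D_j^{-1}(\alpha_s\tau)^jw\big)-v_\infty(w)=jq^j+(q^j-1)\Big(v_\infty(w)-\frac s{q-1}\Big).$$
This tends to infinity with $j$, and it is positive for all $j\geq1$ when $v_\infty(w)>\frac{s-q}{q-1}$. So $\exp_\phi$ converges everywhere, and it maps the open ball
$$B^\circ=\Big\{w:\ v_\infty(w)>\frac{s-q}{q-1}\Big\}$$
bijectively onto itself. Therefore
$$H_s(\rho)=\frac{M_{R_s,\infty}}{M_{R_s}+\exp_\phi(M_{R_s,\infty})}$$
is finitely generated over $R_s$, and its formation commutes with base change from $R_s$ to a field. Let $H'_s(\rho)$ be its quotient by the $R_s[x]$-submodule generated by $B_{s-q}$. If $\rho$ is the permutation representation on the embeddings of $L$ in $N$, then $M=O_L\otimes k$, and we recover $H_s(L)\otimes k$ and $H'_s(L)\otimes k$.

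\subsection{The Cartier operator}
On polynomials, rational functions and Laurent series in $\theta$, define
\begin{equation}\label{cartier}
\cC\Big(\sum_{l=0}^{q-1}\theta^l\tau(a_l)\Big)=a_{q-1}.
\end{equation}
If $\Res$ denotes the coefficient of $1/\theta$ in the expansion at infinity, then $\Res\circ\,\cC=\Res$. Let $E=E(\rho)=\Hom_{k[\theta]}(M,k[\theta])$ and $\cE=\cE(\rho)=E\otimes_{k[\theta]} k(\theta)$. We define $\cC$ on $E$ and $\cE$ by
$$\langle\cC f,w\rangle=\cC\langle f,\tau w\rangle.$$
Then $\cC(\tau(c)f)=c\,\cC(f)$ for $c\in k(\theta)$.

Let $F\supset k$ be a field. The pairing $\Res\langle\,,\rangle$ identifies $E_F=E\otimes_kF$ with the continuous dual of $M_{F,\infty}/M_F$. For $\alpha\in F[\theta]$, the transpose of $\alpha\tau$ is $\cC\alpha:f\mapsto\cC(\alpha f)$. Let $E_m$ be the orthogonal of $B_m$. The spaces $E_m$ are finite dimensional and exhaust $E_F$. They are defined over $k$, and we omit $F$ from their notation. The operator $\cC\alpha$ preserves $E_m$ if $\deg\alpha\leq m$. For $f\in E_F$ and $z\in F$ we have
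\begin{equation}\label{shift}
f\in E_m\iff(z-\theta)f\in E_{m+q-1}.
\end{equation}
For non-zero $\alpha,\beta\in F[\theta]$, put
$$V(\alpha,\beta)=\{f\in E_F:\ \cC(\alpha f)=\beta f\}.$$

\begin{lemma}\label{dual}
Let $R_s\to F$ be a morphism of $k$-algebras, and let $\alpha$ be the image of $\alpha_s$. The dual of $H_s(\rho)\otimes_{R_s}F$ is the largest finite dimensional subspace of $E_F$ stable under $\Phi=\theta+\cC\alpha$, and $x$ acts on it by $\Phi$. In particular, with $\xi$ running through an algebraic closure of $F_s$,
$$d(H_s(\rho))=\max_\xi\dim V(\alpha_s,\xi-\theta),\quad d(H'_s(\rho))=\max_\xi\dim\big(V(\alpha_s,\xi-\theta)\cap E_{s-q}\big).$$
\end{lemma}
\begin{proof}
The dual consists of the $f\in E_F$ orthogonal to the image of $\exp_\phi$. It is finite dimensional and stable under $\Phi$, the transpose of $\phi_\theta$. Conversely, if $a(\Phi)f=0$ for a non-zero polynomial $a$, then $f$ is orthogonal to $\exp_\phi(w)=a(\phi_\theta)\exp_\phi(w/a(\theta))$ for every $w$. Finally, the least number of generators of a finite dimensional $F[x]$-module is the largest dimension of an eigenspace of $x$ over an algebraic closure of $F$.
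\end{proof}

\begin{lemma}\label{frob}
If $c\in F[\theta]\setminus\{0\}$ is prime to $\beta$, then $V(\gamma\tau(c),\beta)=c\,V(\gamma c,\beta)$.
\end{lemma}
\begin{proof}
The equation on the left is $c\,\cC(\gamma f)=\beta f$. It forces $f=cg$ with $g\in E_F$, and then becomes $\cC(\gamma cg)=\beta g$.
\end{proof}

\begin{lemma}\label{poles}
Let $E'\subset\cE$ be a $k[\theta]$-lattice stable under $\cC$, and let $P$ be a prime which is prime to $\beta$. If $\mu=\prod_{P(z)=0}\alpha(z)/\beta(z)$ does not lie in $k^\times$, then $\cC\alpha-\beta$ is injective on $(E'[1/P]/E')\otimes_kF$.
\end{lemma}
\begin{proof}
Let $h=\beta^{-1}\cC(\alpha h)$ in this module. If $P^i$ kills $h$, then so does $P^{\lceil i/q\rceil}$. Hence $Ph=0$. The $P$-torsion is the sum of the eigenspaces of $\theta$, and $\cC$ sends the eigenspace of $z$ to that of $z^q$. Iterating, we get $h=\mu\,\cC^{\deg P}h$. If $h\neq0$, then $\mu\neq0$ and $\mu^{-1}$ is an eigenvalue of a matrix over $k$, contrary to the hypothesis.
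\end{proof}

\section{A Spiegelungssatz for generic class modules}

\subsection{The reflection inequality}

\begin{proposition}\label{spiegel}
Let $s\geq1$ and let $\xi$ be algebraic over $F_s$. Then
\begin{align*}
\dim V(\alpha_s,\xi-\theta)&\leq\dim V(\alpha_{s-1},1),\\
\dim\big(V(\alpha_s,\xi-\theta)\cap E_{s-q}\big)&\leq\dim\big(V(\alpha_{s-1},1)\cap E_{s-1}\big).
\end{align*}
The first inequality remains true if $E$ is replaced by any $\cC$-stable lattice in $\cE$.
\end{proposition}
\begin{proof}
Let $F$ be an algebraic closure of $F_{s-1}$, and put $t=t_s$ and $T=\cC\alpha_{s-1}$. The equation $\cC(\alpha_sf)=(\xi-\theta)f$ can be written
\begin{equation}\label{reflect}
(T-1)\big((t-\theta)f\big)=(\xi-t)f.
\end{equation}
Consider the smooth projective curve over $F$ with function field $F(t,\xi)$. Let $y$ be a zero of $\xi-t$ if this function is not constant, and a pole of $t$ otherwise. Put $u=1$ if $t$ is regular at $y$, and $u=1/t$ if it is not. Then $u(\xi-t)$ vanishes at $y$, while $u(t-\theta)$ specializes to a non-zero polynomial $c\in F[\theta]$ of degree at most one.

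Let $V$ be one of the two spaces on the left, taken over $F(t,\xi)$. The values at $y$ of the elements of $V$ which are regular at $y$ form a subspace $\overline V\subset E_F$ of the same dimension as $V$. Multiplying \eqref{reflect} by $u$ and specializing gives $c\overline V\subset\ker(T-1)$. If $V\subset E_{s-q}$, then $c\overline V\subset E_{s-1}$ by \eqref{shift}.
\end{proof}

\subsection{The case of totally real fields}
Let $X$ be the smooth projective curve with function field $L$, and let $\mathbb F_L$ be its field of constants. The part of $H^1(X,\mathcal O_X)$ on which Frobenius is nilpotent has dimension
$$\nu=[\mathbb F_L:\Fq]\,(g_L-\sigma_L)$$
over $\Fq$. If $L$ is totally real, then $\nu=g_L-\sigma_L$.

\begin{theorem}\label{thm1}
Suppose that the ramification indices of $L/K$ above $\infty$ divide $q-1$. Then
$$\sum_{s\geq2}d(H'_s(L))\leq\nu,$$
and $H'_s(L)$ is pseudo-null for $s\geq(q-1)\nu+2$.
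\end{theorem}
\begin{proof}
We take $M=O_L\otimes k$. For $m\geq0$ consider $T_m=\cC\alpha_m$ acting on $E_m$, over $F_m$. Let $\nu_m$ be the multiplicity of $0$ as a root of its characteristic polynomial, and let $c_m=\dim\ker(T_m-1\mid E_m)$. By Lemma \ref{dual} and Proposition \ref{spiegel},
$$d(H'_s(L))\leq c_{s-1}.$$
The space $E_0$ is dual to $M_{k,\infty}/(M+B_0)=H^1(X,\mathcal O_X)\otimes k$, so $\nu_0=\nu$.

Let $m\geq1$. By hypothesis $v_\infty$ takes its values in $\frac1{q-1}\mathbb Z$. Thus an element $w\in B_{m-1}\setminus B_m$ has valuation exactly $\frac{m-1}{q-1}$, and so does $\alpha_{m-1}\tau w$. It follows that $\alpha_{m-1}\tau$ is bijective on $B_{m-1}/B_m$, and that $T_{m-1}$ is bijective on $E_m/E_{m-1}$. So $0$ has multiplicity $\nu_{m-1}$ for $T_{m-1}$ acting on $E_m$.

Put $u=1/t_m$, so that $uT_m=T_{m-1}\circ(1-u\theta)$. The polynomial
$$\det\big(Z-T_{m-1}\circ(1-u\theta)\mid E_m\big)\in F_{m-1}[u][Z]$$
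is divisible by the monic polynomial $Z^{\nu_m}(Z-u)^{c_m}$. Setting $u=0$ gives $\nu_m+c_m\leq\nu_{m-1}$. Hence $\sum_{m\geq1}c_m\leq\nu$, which proves the first assertion.

For $m\geq1$, the specialization $t_m=\cdots=t_{m+q-1}=t$ sends $\alpha_{m+q-1}$ to $\alpha_{m-1}\tau(t^q-\theta)$. The dimension of a kernel cannot drop under specialization, so Lemma \ref{frob} and \eqref{shift} give $c_{m+q-1}\leq c_m$. If $c_m\neq0$, the sum $\sum_{i\geq1}c_i$ therefore has at least $m/(q-1)$ non-zero terms. This forces $m\leq(q-1)\nu$.
\end{proof}

\begin{corollary}\label{cor1}
Let $L$ be totally real, and let $\varepsilon_v$, for $v\mid\infty$, be the primitive idempotents of $L\otimes_KK_\infty$. The following holds for all $s\geq2$ with at most $g_L-\sigma_L$ exceptions, and for all $s\geq(q-1)(g_L-\sigma_L)+2$.

\noindent 1) If $s\not\equiv1\pmod{q-1}$, then $H_s(L)$ is pseudo-null.

\noindent 2) If $s\equiv1\pmod{q-1}$, then the elements $\theta^{-(s-q)/(q-1)}\varepsilon_v$ generate a submodule of $H_s(L)$ with pseudo-null quotient. If $L/K$ is Galois, this submodule is cyclic over $\Fq[\underline t,x][\Gal(L/K)]$.
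\end{corollary}
\begin{proof}
The ball $B^\circ$ maps to zero in $H_s(L)$. In the first case $B_{s-q}=B^\circ$. In the second case the given elements span $B_{s-q}/B^\circ$, and the Galois group permutes them transitively.
\end{proof}

\section{The case of Artin representations}

Let $\kappa:G_v\to\Fq^\times$ be the character given by $\sigma\lambda=\kappa(\sigma)\lambda$. We say that $\rho$ is \emph{totally odd in level $s$} if $G_v$ acts on $\rho$ by the scalar character $\kappa^{s-1}$. For the trivial representation this means that $s\equiv1\pmod{q-1}$. This section is devoted to the following result.

\begin{theorem}\label{thm2}
Let $\rho$ be an irreducible Artin representation. There is an integer $s_0(\rho)$ such that for $s\geq s_0(\rho)$:

\noindent 1) if $\rho$ is not totally odd in level $s$, then $H_s(\rho)$ is pseudo-null;

\noindent 2) if $\rho$ is totally odd in level $s$, then $H_s(\rho)$ is a non-zero free $R_s$-module on which $x$ has a squarefree characteristic polynomial. In particular $d(H_s(\rho))=1$.
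\end{theorem}

We fix $\rho$ and the class of $s$ modulo $q-1$. Let $r\leq n$ be the dimension of the subspace of $\rho$ on which $G_v$ acts by $\kappa^{s-1}$. The totally odd case is the case $r=n$.

\subsection{The spaces $V(\alpha,\beta)$ in families}
Let $\cP_m$ be the affine space of the polynomials in $k[\theta]$ with leading term $(-\theta)^m$. We only consider pairs $(\alpha,\beta)$ with
$$\alpha\in\bigcup_m\cP_m,\qquad\beta\in\cP_0\cup\cP_1,\qquad\deg\alpha-\deg\beta\equiv s-1\pmod{q-1}.$$
For such a pair put $\cD=\alpha\tau-\beta$ and $\cD^*=\cC\alpha-\beta$. Let $W$ be the kernel of $\cD$ on $M_{k,\infty}$, let $W^\perp\subset E$ be its orthogonal, and put $Q=W^\perp/\cD^*E$.

\begin{lemma}\label{index}
The space $V(\alpha,\beta)$ lies in some $E_l$, where $l$ depends only on $\deg\alpha$ and $\deg\beta$. The space $Q$ is finite dimensional, and
$$\dim Q\geq\dim V(\alpha,\beta)+n\deg\beta-r.$$
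\end{lemma}
\begin{proof}
Put $l'=l+(q-1)\deg\beta$. For all $l$ large in terms of the degrees, we have $\cC\alpha(E_l)\subset E_{l-1}$, and $\beta$ induces a bijection $E_l/E_{l-1}\to E_{l'}/E_{l'-1}$. So $\cD^*$ has the same kernel and cokernel as its restriction $E_l\to E_{l'}$. This gives
$$\dim E/\cD^*E=\dim V(\alpha,\beta)+n\deg\beta.$$
It remains to see that $\dim W=r$. Write $\alpha/\beta=(-\theta)^mu$ with $u\in1+\theta^{-1}k[[1/\theta]]$, and put $\eta=\lambda^{-m}\prod_{i\geq0}\tau^i(u)$. Then $\alpha\tau(\eta)=\beta\eta$. In the description \eqref{local}, $\cD(\eta z)=0$ means that $\tau z=z$, that is, $z\in\rho$. Such an element $\eta z$ is fixed by $G_v$ exactly when $G_v$ acts on $z$ by $\kappa^m=\kappa^{s-1}$.
\end{proof}

In particular $\dim V(\alpha,\beta)$ is upper semicontinuous. We now define a closed set $Z_s\subset\cP_s\times\mathbb A^1$.

Suppose that $r<n$. The closed set $\{(\alpha,x):V(\alpha,x-\theta)\neq0\}$ lies in a hypersurface whose equation is monic in $x$. Indeed, at a point of this set, $x$ is an eigenvalue of $\Phi|_{E_l}$ followed by a fixed projection onto $E_l$. Let $Z_s$ be the union of its components of codimension one. If $Z_s$ is empty, then some fibre of $H_s(\rho)$ vanishes by Lemma \ref{dual}, and $H_s(\rho)$ is pseudo-null.

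Suppose that $r=n$. Then $M_{F,\infty}=F((1/\theta))\lambda^{1-s}\otimes\rho$ and $B^\circ=B_{s-1}=F[[1/\theta]]\lambda^{1-s}\otimes\rho$. This ball is stable under $\phi_\theta$, because $\theta a+\alpha(-\theta)^{1-s}\tau(a)\in F[[1/\theta]]$ for $a\in F[[1/\theta]]$. So $E_{s-1}$ is stable under $\Phi$. By Lemma \ref{dual} it is the dual of every fibre of $H_s(\rho)$, and it contains every $V(\alpha,x-\theta)$. Thus $H_s(\rho)=M_{R_s,\infty}/(M_{R_s}+B^\circ)$ is free, and it is non-zero for large $s$. Let $Z_s$ be the union of the multiple components of the divisor of
$$\mathbb B_s(\alpha,x)=\det(x-\theta-\cC\alpha\mid E_{s-1}).$$
If $Z_s$ is empty, then $\mathbb B_s(\alpha_s,x)$ is squarefree, since $F_s$ is separable over the field of symmetric functions.

In both cases $Z_s$ is defined by a polynomial which is monic in $x$, and we have to prove that $Z_s$ is empty for large $s$.

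Let $\Psi_1,\Psi_2:V\to V'$ be linear maps, with $V$ finite dimensional. We call the pair $(\Psi_1,\Psi_2)$ \emph{regular} if:
\begin{itemize}
\item when $r<n$, the map $a_1\Psi_1+a_2\Psi_2$ is injective for all $(a_1,a_2)\in k^2\setminus\{0\}$;
\item when $r=n$, the binary form $\det(a_1\psi\Psi_1+a_2\psi\Psi_2)$ is non-zero and squarefree for some linear map $\psi:V'\to V$.
\end{itemize}
A pair is regular if its composite with some linear map $V'\to V''$ is regular. The converse holds when this map is injective. If $V'$ has finite dimension at least $\dim V+n-r$, the regular pairs form a dense open set. For $r<n$ this is because the non-injective maps have codimension at least two. For $r=n$ it is seen on diagonal matrices.

\begin{lemma}\label{tangent}
Let $(\alpha,x)\in Z_s$ and $\beta=x-\theta$, and let $\delta_1,\delta_2\in k[\theta]$ have degree less than $s$. Then the pair $\cC\delta_1,\cC\delta_2:V(\alpha,\beta)\to E/\cD^*E$ is not regular.
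\end{lemma}
\begin{proof}
We pull back by the map $(a_1,a_2)\mapsto(\alpha+a_1\delta_1+a_2\delta_2,x)$.

Let $r<n$. The inverse image of $Z_s$ contains a curve through the origin. Along a branch of this curve, with parameter $u$, the polynomial is $\alpha+u^i\delta+O(u^{i+1})$, where $i\geq1$ and $\delta=a_1\delta_1+a_2\delta_2$ for some $(a_1,a_2)\in k^2\setminus\{0\}$. Over $k[[u]]$ the corresponding equation has a solution $f=\sum f_ju^j$ with $f_0\neq0$. The coefficients of $u^0$ and $u^i$ give $\cD^*f_0=0$ and $\cC(\delta f_0)=-\cD^*f_i$. So the pair is not regular.

Let $r=n$ and $b=\dim V(\alpha,\beta)$. The pullback of $\mathbb B_s$ is
$$\pm\det(\cD^*+a_1\cC\delta_1+a_2\cC\delta_2\mid E_{s-1}).$$
It has no term of degree less than $b$. Up to a non-zero constant, its part of degree $b$ is the determinant of $a_1\cC\delta_1+a_2\cC\delta_2:V(\alpha,\beta)\to E_{s-1}/\cD^*E_{s-1}$. If the pair were regular, this form would be non-zero and squarefree. But the pullback is divisible by the square of a polynomial vanishing at the origin.
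\end{proof}

\subsection{An approximation result}
Call $\alpha\in\cP_m$ \emph{good} if it is squarefree, prime to the primes ramified in $N$, and divisible by no prime of $A$. The good polynomials form a dense open subset of $\cP_m$.

In this subsection $\alpha$ is good, and $P$ is a prime which has a root in common with $\alpha$ and is prime to $\beta$. We take either $c=1$ or $c=\tau(y-\theta)$, where $y\in k\setminus\Fq$ is a root of a prime unramified in $N$ and prime to $\alpha\beta$.

\begin{lemma}\label{minimal}
If $w\in\cM$ and $c\,\cD w\in M[1/P]$, then $w\in M[1/P]$.
\end{lemma}
\begin{proof}
For $z\in k$, let $o(z)\geq0$ be the largest order of a pole of $w$ at the places of $N\otimes k$ above $z$, normalized so that $\theta-z$ has order one. It is an integer if $z$ is unramified. The corresponding number for $\tau w$ is $q\,o(z^q)$. Thus, if $P(z)\neq0$,
$$q\,o(z^q)-\ord_z\alpha\leq\max(o(z),\ord_zc).$$
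Suppose that $o$ has a maximum $e>0$ on the roots of some prime other than $P$, and let $z$ be any such root with $o(z^q)=e$.

If this prime is prime to $c$, then $0<qe-o(z)\leq\ord_z\alpha\leq1$. So $\alpha(z)=0$, the prime is unramified, and $q=2$ and $e=o(z)=1$. Repeating the argument, we find that $\alpha$ vanishes at all the conjugates of $z$. This is excluded.

Otherwise $z$ is conjugate to $y$ and $c=(y^{1/q}-\theta)^q$. The inequality forces $z^q=y$ and $e=1$. So $y$ is the only pole of $w$ among the conjugates of $y$. As $y^q\neq y$, the element $c\,\cD w$ then has a pole at $y$, a contradiction.
\end{proof}

\begin{lemma}\label{simple}
Let $S\subset\cE^b$ be a $k(\theta)$-subspace stable under $\cC$. If $S$ contains a vector $(f_1,\ldots,f_b)$ whose entries are linearly independent over $k$, then $S=\cE^b$.
\end{lemma}
\begin{proof}
Let $S'\subset\cM^b$ be the annihilator of $S$. For $f\in S$ and $w\in S'$ we have $\cC(a\langle f,\tau w\rangle)=\langle\cC(af),w\rangle=0$ for all $a\in k(\theta)$. So $S'$ is stable under $\tau$.

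Use coordinates in an $\Fq$-basis of $\rho^b$. The $N$-subspace $N\otimes_KS'$ of $N\otimes_{\Fq}\rho^b$ is spanned by its vectors of minimal support having a coordinate equal to $1$, and these are fixed by $\tau$. Hence it equals $N\otimes U$ for a subrepresentation $U$ of $\rho^b$. As $\rho$ is irreducible, $U=\rho\otimes_k U_0$ with $U_0\subset k^b$, and $S'=\cM\otimes_k U_0$. The elements of $U_0$ are linear relations between the $f_i$. So $U_0=0$.
\end{proof}

\begin{proposition}\label{approx}
Let $f_1,\ldots,f_b$ be a basis of $V(\alpha,\beta)$ and let $u_1,\ldots,u_b\in W^\perp$. There exist $\delta\in k[\theta,1/P]$ with $\deg\delta<\deg\alpha$, and $h_1,\ldots,h_b\in cE[1/P]$, such that
$$u_i=\cC(\delta f_i)+\cD^*h_i\qquad(1\leq i\leq b).$$
\end{proposition}
\begin{proof}
Put $\Lambda=k[\theta,1/P]$ and $\mathbb K=k((1/\theta))\times\mathbb K_P$, where $\mathbb K_P=\prod_{P(z)=0}k((\theta-z))$. For $a\in\mathbb K$ let $\mathrm{res}(a)$ be the sum of the residues of $a\,d\theta$. Then $\mathrm{res}\circ\cC=\mathrm{res}$, and the pairing $\mathrm{res}(aa')$ identifies $\mathbb K/\Lambda$ with the linear dual of $\Lambda$. A linear form on $E[1/P]^b$ is therefore given by elements $w_i=(w_{i,\infty},w_{i,P})$ of $M\otimes_{k[\theta]}\mathbb K$, defined modulo $M[1/P]$. Suppose that it vanishes on all the possible right hand sides. We must show that it vanishes on $(u_i)$.

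Varying the $h_i$ gives $c\,\cD w_i\in M[1/P]$. Varying $\delta$ shows that $a=\sum_i\langle f_i,\tau w_i\rangle$ is orthogonal to the elements of $\Lambda$ of degree less than $m=\deg\alpha$. The quotient of $\Lambda$ by these elements is $k((1/\theta))/\theta^{m-1}k[[1/\theta]]$, and every linear form on it is given by an element of $k((1/\theta))\times\{0\}$. Hence the component of $a$ in $\mathbb K_P$ lies in $\Lambda$.

Consider
$$S=\Big\{(g_i)\in\cE^b:\ \sum_i\langle g_i,w_{i,P}\rangle\in k(\theta)\Big\}.$$
Since $\tau w_{i,P}\equiv(\beta/\alpha)w_{i,P}\pmod{\cM}$, we may replace $w_{i,P}$ by $\tau w_{i,P}$ in this definition. It follows that $S$ contains $(f_i)$. It also follows that $S$ is stable under $\cC$, because $\langle\cC g_i,w_{i,P}\rangle=\cC\langle g_i,\tau w_{i,P}\rangle$.

By Lemma \ref{simple} we get $w_{i,P}\in\cM$, and by Lemma \ref{minimal} we get $w_{i,P}\in M[1/P]$. We may thus suppose that $w_{i,P}=0$. Then the element $c\,\cD w_i$ of $M[1/P]$ is zero, so $w_{i,\infty}\in W$. Hence the form vanishes on $(u_i)$.
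\end{proof}

We will clear the denominators in Proposition \ref{approx} by increasing the level. For a rational function $\delta$ write $\delta^{(j)}=\delta P^{j(q-1)}$, and put $\cD_j^*=\cC\alpha^{(j)}-\beta$. Since $\tau(P)=P^q$,
\begin{equation}\label{twist}
\cD_j^*(P^jh)=P^j\cD^*h,\qquad\cC(\delta^{(j)}P^jf)=P^j\cC(\delta f).
\end{equation}
Moreover Lemma \ref{poles}, with $\mu=0$, gives
\begin{equation}\label{star}
E\cap\cD^*(E[1/P])=\cD^*E,\qquad V(\alpha^{(j)},\beta)=P^jV(\alpha,\beta).
\end{equation}

\subsection{The case $\beta=1$}
We say that $\gamma\tau(z-\theta)$ is obtained from $\gamma\cdot(z-\theta)$ by \emph{raising} the root $z$. This replaces $z$ by $q$ copies of $z^{1/q}$.

\begin{proposition}\label{weight0}
For all large $m\equiv s-1\pmod{q-1}$:

\noindent 1) there is $\gamma\in\cP_m$ with $\dim V(\gamma,1)\leq r$;

\noindent 2) there are $\gamma\in\cP_m$ and $y\in k$ with $(\gamma\tau(y-\theta),y)\notin Z_{m+q}$.
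\end{proposition}
\begin{proof}
By Lemma \ref{frob}, the minimum of $\dim V(\gamma,1)$ on $\cP_m$ does not increase when $m\geq1$ is replaced by $m+q-1$. Let $b$ be its limit. Choose a good $\gamma$ of positive degree with $\dim V(\gamma,1)=b$, a basis $f_1,\ldots,f_b$ of this space, and a prime $P$ sharing a root with $\gamma$. We use the previous subsection for the pair $(\gamma,1)$.

Let $Y_j$ be the variety of the tuples $(\gamma',f'_1,\ldots,f'_b)$, where $\gamma'\in\cP_{\deg\gamma^{(j)}}$ and $(f'_i)$ is a basis of $V(\gamma',1)$. It is the frame bundle of a vector bundle over an open subset of an affine space, so it is smooth and irreducible. By \eqref{star} it contains $(\gamma^{(j)},P^jf_1,\ldots,P^jf_b)$. Its tangent space at this point consists of the $(\delta',h'_1,\ldots,h'_b)\in k[\theta]\times E^b$ with
$$\deg\delta'<\deg\gamma^{(j)},\qquad\cC(\delta'P^jf_i)+\cD_j^*h'_i=0.$$
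Every $\delta'$ satisfying the degree bound occurs in such a vector.

1) We may suppose that $b\geq1$. The last remark, with $j$ large, shows that $\cC(\delta f_1)\in\cD^*(E[1/P])$ for every $\delta\in k[\theta,1/P]$ of degree less than $\deg\gamma$. By Proposition \ref{approx} and \eqref{star}, $Q=0$. Lemma \ref{index} then gives $b\leq r$.

2) Choose $y$ as in the previous subsection and put $c=\tau(y-\theta)$. Let $g_1,\ldots,g_b\in E$, and apply Proposition \ref{approx} with $u_i=-\cD^*g_i$. By \eqref{twist}, for all large $j$ we obtain a tangent vector $(\delta^{(j)},(P^j(g_i+h_i))_i)$ with $P^jh_i\in cE$. Now $P$ is prime to $c$, and $E/cE$ is finite dimensional. So for large $j$ the map $Y_j\to(E/cE)^b$ has a surjective differential at our point, and it is dominant.

Next, the map
$$E/cE\to(E/(y-\theta)E)^2,\qquad f\mapsto(\cC f,\cC(\theta f)),$$
is surjective. Indeed, after localizing at the unramified prime below $y$, the operator $\tau$ sends a basis of $M$ to a basis. A preimage of $(g,g')$ is then defined by $\langle f,\tau w\rangle=\theta^{q-1}\tau\langle g,w\rangle+\theta^{q-2}\tau\langle g',w\rangle$.

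Since $\dim E/(y-\theta)E=n\geq b+n-r$, there is therefore a polynomial $\gamma'$, with no root conjugate to $y$, for which the pair
\begin{equation}\label{pair}
\cC,\ \cC\theta:\ V(\gamma',1)\to E/(y-\theta)E
\end{equation}
is regular.

For any $m\geq\deg\gamma'$ in our class, let $\gamma''\in\cP_m$ be obtained from $\gamma'$ by successive raisings. By Lemma \ref{frob}, $V(\gamma'',1)=c'V(\gamma',1)$ with $c'$ prime to $c$. Choose $\delta_1,\delta_2$ of degree less than $q$ with $c'\delta_1\equiv1$ and $c'\delta_2\equiv\theta\pmod c$. The operator attached to the pair $(\gamma''c,y-\theta)$ is $(y-\theta)(\cC\gamma''-1)$. Its kernel is $V(\gamma'',1)$, and its cokernel maps onto $E/(y-\theta)E$. The composite of $(\cC\delta_1,\cC\delta_2)$ with this map is the regular pair \eqref{pair}. By Lemma \ref{tangent}, $(\gamma''c,y)\notin Z_{m+q}$.
\end{proof}

\subsection{Pseudo-nullity and pseudo-cyclicity}

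\begin{proof}[Proof of Theorem \ref{thm2}]
For $\alpha\in\cP_s$ put $Z(\alpha)=\{x\in k:(\alpha,x)\in Z_s\}$. This set is finite, and it is non-empty if $Z_s$ is. We first prove that for all large $s$,
\begin{equation}\label{lower}
Z(\gamma\tau(z-\theta))\subset Z(\gamma\cdot(z-\theta))\qquad(\gamma\in\cP_{s-1},\ z\in k).
\end{equation}
Let $\Gamma$ be a component of $\{(\gamma,z,x):(\gamma\tau(z-\theta),x)\in Z_{s+q-1}\}$. It is a hypersurface whose equation is monic in $x$. By Proposition \ref{weight0}, it is not the hyperplane $x=z$. The map $\varpi(\gamma,z,x)=(\gamma\cdot(z-\theta),x)$ is finite, so $\varpi(\Gamma)$ is a hypersurface. We claim that $\varpi(\Gamma)\subset Z_s$.

If $r<n$, this follows from Lemma \ref{frob}, applied at the points of $\Gamma$ where $x\neq z$.

If $r=n$, consider the operator $\theta+\cC\gamma\tau(z-\theta)=\theta+(z-\theta)\cC\gamma$ on $E_{s+q-2}$. On the subspace $(z-\theta)E_{s-1}$ it is conjugate to $\theta+\cC\gamma(z-\theta)$, and on the quotient it acts by $z$. Hence
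$$\mathbb B_{s+q-1}(\gamma\tau(z-\theta),x)=(x-z)^n\,\mathbb B_s(\gamma\cdot(z-\theta),x).$$
So $\mathbb B_s\circ\varpi$ vanishes to order at least two along $\Gamma$. The map $\varpi$ is \'etale above the squarefree polynomials, hence at the generic point of $\Gamma$. This proves the claim, and \eqref{lower} follows.

Suppose now that $Z_s\neq\emptyset$ for infinitely many $s$ in our class. By \eqref{lower}, this holds for all large $s$ in the class. Fix such an $s$ and a good $\alpha\in\cP_s$ with two non-conjugate roots, whose minimal polynomials are $P$ and $P'$. Raising a root $z$ of $P$, then one copy of $z^{1/q}$, and so on $\deg P$ times, multiplies a polynomial by $P^{q-1}$. By \eqref{lower}, the finite non-empty sets $Z(\alpha(PP')^{j(q-1)})$ decrease with $j$. They therefore have a common element $x$. Exchanging $P$ and $P'$ if necessary, we have $P(x)\neq0$. By \eqref{lower} again,
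$$x\in Z(\alpha^{(j)})\quad\text{for all }j\geq0.$$

Take $\beta=x-\theta$ and $c=1$. By Lemma \ref{index} there is a regular pair $\Psi_1,\Psi_2:V(\alpha,\beta)\to Q$. By \eqref{star}, $Q$ embeds in $Q'=E[1/P]/\cD^*(E[1/P])$. Proposition \ref{approx} gives $\delta_1,\delta_2$ such that $\cC\delta_i=\Psi_i$ as maps to $Q'$. For large $j$, the $\delta_i^{(j)}$ are polynomials of degree less than $\deg\alpha^{(j)}$. By \eqref{twist} and \eqref{star}, the pair
$$\cC\delta_1^{(j)},\ \cC\delta_2^{(j)}:\ V(\alpha^{(j)},\beta)=P^jV(\alpha,\beta)\to E/\cD_j^*E,$$
followed by $P^{-j}:E/\cD_j^*E\to Q'$, is $(\Psi_1,\Psi_2)$. So it is regular, and this contradicts Lemma \ref{tangent}.
\end{proof}

Let $L/K$ be Galois with group $G$, and write $E(L)\subset\cE(L)$ for the modules attached to $M=O_L\otimes k$. For a representation $\rho$ of $G$, the norm map $(L\otimes\rho)_G\to(L\otimes\rho)^G$ is bijective by the normal basis theorem, and it commutes with $\tau$. Dually,
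\begin{equation}\label{hom}
\Hom_G(\rho,\cE(L))=\cE(\rho),
\end{equation}
compatibly with $\cC$. In the next statement $p$ may divide $|G|$.

\begin{corollary}\label{cor2}
Let $L/K$ be any finite Galois extension, with group $G$. For all large $s$, the module $H_s(L)\otimes\Fq(\underline t)$ is cyclic over $\Fq(\underline t)[x][G]$, and it is zero if $\lambda^{s-1}$ does not lie in the completions of $L$ above $\infty$.
\end{corollary}
\begin{proof}
Let $F$ be an algebraic closure of $F_s$ and let $\rho$ be an irreducible representation of $G$. By \eqref{hom}, $E'=\Hom_G(\rho,E(L))$ is a $\cC$-stable lattice in $\cE(\rho)$. For $s\geq2$, Lemma \ref{poles} shows that every solution of $\cC(\alpha_{s-1}f)=f$ in $E'\otimes F$ lies in $E(\rho)_F$. By Proposition \ref{weight0} and semicontinuity, for large $s$ these solutions form a space of dimension at most $r$. By Proposition \ref{spiegel}, the eigenspaces of $\Phi$ in $E'\otimes F$ have dimension at most $r\leq\dim\rho$.

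By Lemma \ref{dual}, this says that $\dim\Hom(H_s(L)\otimes F,S)\leq\dim S$ for every simple $F[x][G]$-module $S$. So the largest semisimple quotient of $H_s(L)\otimes F$ is cyclic, and so is the module itself. Its generators form a non-empty Zariski open set, so one of them is rational over the infinite field $\Fq(\underline t)$.

Under the last hypothesis, $\kappa^{s-1}$ does not factor through the decomposition group in $G$. Then $r=0$ for every $\rho$, and the module has no simple quotient.
\end{proof}

\section{Counterexamples in every level}

\begin{theorem}\label{thm3}
Let $s\geq2$ and $\ell\geq1$. There is a totally real Galois extension $L/K$, with group $\mathrm{GL}_n(\Fq)$ for some $n$, such that
$$d(H'_s(L))\geq\ell\qquad\text{and}\qquad d(H_s(\rho))\geq\ell,$$
where $\rho$ is the standard representation of this group on $k^n$.
\end{theorem}

We will regard $\cC(\alpha f)=\beta f$ as an underdetermined system of equations in the coefficients of $f$. Formula \eqref{cartier} defines $\cC$ on $K^{sep}$ and on $K_\infty$. We let $\tau$ and $\cC$ act coefficientwise on polynomials in new variables $a_0,\ldots,a_s$, and put
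$$\alpha=\sum_{i=0}^sa_i\theta^i,\qquad\beta=(-1)^{s-1}(a_{s-1}+a_s\theta).$$
When $\alpha$ is specialized to $\alpha_s$, the form $\beta$ becomes $\xi-\theta$ with $\xi=t_1+\cdots+t_s$. The following lemma is a variant of the stabilization of the images of a Cartier operator (compare \cite{BB}).

\begin{lemma}\label{ideal}
There are an integer $m$ and $K$-subspaces $I,I'\subset K[a_0,\ldots,a_s]$, made of forms of degrees $m$ and $m+1$ respectively, such that $\cC(\alpha I)=I'$, $\beta I\subset I'$ and $q\dim I>\dim I'$.
\end{lemma}
\begin{proof}
The map $\tau$ induces a finite morphism $\tau:\mathbb P^s_K\to\mathbb P^s_K$, which is a homeomorphism, and $\tau^*\mathcal O(1)=\mathcal O(1)$. The operator $\cC\alpha$ is a morphism $\tau_*\mathcal O\to\mathcal O(1)$. Define ideal sheaves by $\mathcal J_0=\mathcal O$ and $\mathcal J_{i+1}(1)=\cC\alpha(\tau_*\mathcal J_i)$. We have $(\cC\alpha)^i=\cC^i\Pi_i$ with $\Pi_i=\alpha\tau(\alpha)\cdots\tau^{i-1}(\alpha)$. So $\mathcal J_i$ is generated by the $g_l$ in the expansion $\Pi_i=\sum_{l<q^i}\theta^l\tau^i(g_l)$.

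A geometric point of $\mathbb P^s_K$ is a pair $(\bar\alpha,y)$, where $\bar\alpha$ is a non-zero polynomial of degree at most $s$, up to scalars, and $y$ is transcendental over $\Fq$. The morphism $\tau$ sends it to $(\bar\alpha,y^q)$. Let $\mu_l$ be the order of $\bar\alpha$ at $y^{1/q^l}$. The ideal $\mathcal J_i$ vanishes at $(\bar\alpha,y)$ if and only if $\theta^{q^i}-y$ divides the specialization of $\Pi_i$, that is,
$$\sum_{l=1}^iq^{-l}\mu_l\geq1.$$
The points $y^{1/q^l}$ are distinct, so
$$\sum_{h\geq0}\sum_{l\geq1}q^{-l}\mu_{h+l}\leq\sum_{l\geq1}\mu_l\leq s.$$
Thus the inner sum is less than $1$ for some $h\leq s$, and all the $\mathcal J_i$ are the unit ideal at $(\bar\alpha,y^{1/q^h})$. The stalk of $\mathcal J_{i+h}$ at $(\bar\alpha,y)$ is the image under $(\cC\alpha)^h$ of the stalk of $\mathcal J_i$ at that point. So it does not depend on $i$.

Hence $\mathcal J_s=\mathcal J_{s+1}$. This sheaf $\mathcal J$ is non-zero, since it is the unit ideal at $\bar\alpha=1$, and $\cC\alpha:\tau_*\mathcal J\to\mathcal J(1)$ is surjective. Take $I=H^0(\mathcal J(m))$ and $I'=H^0(\mathcal J(m+1))$ with $m$ large. Serre's vanishing theorem gives $\cC(\alpha I)=I'$, and the ratio $\dim I'/\dim I$ tends to $1$.
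\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose a basis $(e_i)$ of $I$. An element of $I\otimes K^{sep}$ is uniquely of the form $f=\sum_i\sum_{l<q}\theta^lX_{il}^qe_i$, and a change of basis acts linearly on the $X_{il}$. The equation $\cC(\alpha f)=\beta f$ becomes
$$\sum_{i,l}X_{il}\,\cC(\alpha\theta^le_i)=\sum_{i,l}X_{il}^q\,\theta^l\beta e_i.$$
By Lemma \ref{ideal}, this is a system of $\dim I'$ additive equations in $q\dim I$ unknowns, and its linear part is surjective. It defines a smooth algebraic group over $K$ of positive dimension. The identity component $\mathcal G$ is geometrically irreducible and stable under $\Fq^\times$. By Galois descent, the solutions $f$ given by $\mathcal G(K^{sep})$ span $S\otimes K^{sep}$ for a non-zero subspace $S\subset I$.

Put $n=\ell\dim S$, and let $\mathbf e$ be an $\ell\times n$ matrix whose columns form a basis of $S^\ell$. Let $\mathcal U$ be the $K$-scheme of the tuples $(Y_0,\ldots,Y_{q-1})$ of $n\times n$ matrices such that $Y=\sum_l\theta^l\tau(Y_l)$ is invertible and
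$$\sum_l\cC(\alpha\theta^l\mathbf e)Y_l=\beta\mathbf eY.$$
This equation says that the entries of $\mathbf f=\mathbf eY$ are solutions. Put $\Gamma_l=Y_lY^{-1}$. In the coordinates $(\Gamma_l)$ and $Y$, the conditions are
$$\sum_l\cC(\alpha\theta^l\mathbf e)\Gamma_l=\beta\mathbf e,\qquad Y\tau(Y)^{-1}=\sum_l\theta^l\tau(\Gamma_l).$$
The first is affine linear in the $\Gamma_l$. By Lang's theorem, the second makes $\mathcal U$ an \'etale $\mathrm{GL}_n(\Fq)$-torsor over an open subset $\mathcal A$ of an affine space.

The part of $\mathcal U$ where all the entries of $\mathbf f$ come from $\mathcal G$ is open, closed and stable under $\mathrm{GL}_n(\Fq)$. It is non-empty by the definition of $S$. As $\mathcal A$ is connected, it is all of $\mathcal U$. So $\mathcal U$ is a dense open subset of $\mathcal G^{\ell n}$. In particular it is geometrically irreducible, and by the implicit function theorem it has $K_\infty$-points arbitrarily close to the origin.

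Consider the points of $\mathcal U(K_\infty)$ at which all the coefficients of $\mathbf f$ have valuation at least $3$. Their image in $\mathcal A(K_\infty)$ is open and non-empty. We now use Hilbert's irreducibility theorem: the $K$-points of $\mathcal A$ with irreducible fibre in $\mathcal U$ are dense in $\mathcal A(K_\infty)$. (Every separable Hilbert set contains points with coordinates in $A$, by \cite{FJ}, chapter 13. Density follows by the substitutions $z_i=z_i^0+\theta^{-h}/T_i$, with $z_i^0\in K$.) We obtain a fibre $\operatorname{Spec}L$, where $L/K$ is Galois with group $G=\mathrm{GL}_n(\Fq)$ and $L$ embeds in $K_\infty$. Thus $L$ is totally real. We have $\sigma\mathbf f=\mathbf f\rho(\sigma)$ for $\sigma\in G$, so the coefficients of $\mathbf f$ have valuation at least $3$ at every infinite place.

Specialize $\alpha$ to $\alpha_s$, which is injective on forms of degree $m$. The entries of $\mathbf f$ become elements of $L[\underline t]$ satisfying $\cC(\alpha_sf)=(\xi-\theta)f$. The $\ell$ rows of $\mathbf f$ are linearly independent over $\Fq(\underline t)$, since the columns span $S^\ell\otimes L$.

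The trace form identifies $\cE(L)$ with $L\otimes k$, compatibly with $\cC$. By \eqref{hom}, the rows are then independent solutions in $\cE(\rho)\otimes F_s$. For every prime $P$, the quotient $P(t_1)\cdots P(t_s)/P(\xi)$ is not constant, because $s\geq2$. By Lemma \ref{poles}, the rows lie in $E(\rho)\otimes F_s$ and the entries lie in $E(L)\otimes F_s$. As $\rho$ is irreducible, the entries span a space of dimension $\ell n$. By the bound on their valuations, they are orthogonal to $B_{s-q}$. Both inequalities now follow from Lemma \ref{dual}.
\end{proof}

\section{Application to Taelman's class modules}

Let $L/K$ be Galois with group $G$. Let $\chi$ be a Dirichlet character of type $s$ (see \cite{ATR1}, section 2.2), whose conductor $f$ is prime to the discriminant $\mathfrak d\in A$ of $L$. Let $K_f$ be the $f$th cyclotomic function field. We write $H_\chi(L)$ for the $\chi$-component of Taelman's class module of the Carlitz module over $O_{LK_f}$, with constants extended to $k$.

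The $\chi$-component of $O_{K_f}\otimes k$ is free over $k[\theta]$ on the Gauss--Thakur sum $g(\chi)$, and $\tau g(\chi)=(\zeta_1-\theta)\cdots(\zeta_s-\theta)g(\chi)$ for certain $\zeta_i\in k$ (\cite{APTR}, section 9). Since $O_{LK_f}=O_L\otimes_AO_{K_f}$, multiplication by $g(\chi)$ identifies the fibre of $H_s(L)$ at $(\zeta_1,\ldots,\zeta_s)$ with $H_\chi(L)$. As in \cite{APTR}, ``almost all $\chi$'' means all those for which this point lies outside some fixed hypersurface.

\begin{corollary}\label{cor3}
Suppose that $s$ is large, or that $L$ is totally real and $s\geq(q-1)(g_L-\sigma_L)+2$. Then for almost all $\chi$ of type $s$, the module $H_\chi(L)$ is cyclic over $k[x][G]$, and it is zero if $\lambda^{s-1}$ does not lie in the completions of $L$ above $\infty$.
\end{corollary}
\begin{proof}
For totally real $L$, the last condition means that $s\not\equiv1\pmod{q-1}$. By Corollaries \ref{cor1} and \ref{cor2}, a non-zero polynomial $\Delta\in\Fq[\underline t]$ kills the quotient of $H_s(L)$ by a cyclic $\Fq[\underline t,x][G]$-submodule, respectively kills $H_s(L)$ itself. It suffices to exclude the zeros of $\Delta\,\mathfrak d(t_1)\cdots\mathfrak d(t_s)$.
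\end{proof}

\end{document}
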